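# LEAST MODELS UNDER ELEMENTARY EMBEDDABILITY

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that every complete first-order theory is interpretable in a theory $T$ of the same size which has, for every $\lambda\ge|T|$, a model of power $\lambda$ that embeds elementarily into all its models of power $\lambda$. Hence the existence of such least models implies no stability-theoretic tameness. We also find countable theories whose uncountable least models exist exactly in the regular cardinals, exactly in the strong limit cardinals, and exactly in the strongly inaccessible cardinals.

&nbsp;

All theories below are complete first-order theories with infinite models, and $|T|$ is the number of formulas. We work in ZFC and write $\operatorname{dcl}$ for definable closure.

**0.1 Definition.**

(i) A model $M$ of $T$ of power $\lambda$ is *least* if it embeds elementarily into every model of $T$ of power $\lambda$.

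(ii) $\operatorname{Sp}(T)$ is the class of uncountable cardinals in which $T$ has a least model.

The problem of models that are minimal under embeddability is raised by Shelah in [Sh2] Section 4, among the relatives of the main gap. Having a least model is a weakening of categoricity. For countable theories, categoricity in one uncountable power implies $\omega$-stability and categoricity in all uncountable powers [Mo]. We take the problem in the form of the two corresponding questions.

(A) If $T$ has a least model in every uncountable power, must $T$ be stable, or tame in some weaker sense?

(B) If a countable $T$ has a least model in $\aleph_1$, or even in every regular cardinal, must it have one in every uncountable power?

At special cardinals unstable examples are easy to find. For instance, the betweenness relation of a dense linear order without endpoints has a least model in each weakly compact $\lambda$, because every linear order of that power contains a monotone $\lambda$-sequence. Such examples depend on a partition property of $\lambda$ and leave (A) and (B) untouched.

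We answer both questions negatively. By Theorem 2.6, any theory can be interpreted in one with least models in all powers from its size on. In the countable case these least models are unique up to isomorphism (Theorem 2.7). Theorem 3.2 answers (B). A comparable negative solution, for rigid models, was given in [Sh1].

Our least models are hulls of indiscernibles, as in [EM]. To put enough indiscernibles into every model, we add a definable injection from a set as large as the model. The injection is given only up to finite changes, and this will allow an elementary submodel to use its values as free generators. The use of finite changes to hide data comes from [HS]. The counting behind the strong limit example is that of Silver's example of a pseudo-elementary class categorical exactly in the strong limit cardinals, see [Ke].

## 1. Frames

In this section $\Gamma$ is a structure with a distinguished unary predicate $P$. Its functions are represented by their graphs. A permutation $\sigma$ is *finitary* if the set $\operatorname{supp}(\sigma)$ of points that it moves is finite.

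**1.1 Definition.**

(i) Let $I\ne\emptyset$, let $J$ be infinite, and let $\Gamma$, $I$, $J$ and $E_i$, $i\in I$, be pairwise disjoint. Let $S_i$ be the set of finitary permutations of $E_i$, and put
$$K=P\cup I\cup J,\qquad D_i=S_i\cup K.$$
For $k\in K$ let $\operatorname{supp}(k)=\emptyset$. A *frame over* $\Gamma$ consists of such sets together with injections $f_{ij}:D_i\to E_i$, for $i\in I$ and $j\in J$, such that for each $i$:

(a) the ranges of the $f_{ij}$, $j\in J$, are pairwise disjoint,

(b) the set $X_i=E_i\setminus\bigcup_{j}\operatorname{ran}(f_{ij})$ is infinite,

(c) the relation $\prec$ on $E_i$ is well-founded, where $s\prec t$ means that $t=f_{ij}(d)$ and $s\in\operatorname{supp}(d)$ for some $j$ and $d$.

(ii) Given a frame $\mathcal F$, let
$$F_{ij}=\{\sigma\circ f_{ij}\mid\sigma\in S_i\},\qquad F_i=\bigcup_{j\in J}F_{ij}.$$
The sets $F_{ij}$ are pairwise disjoint by (a). The structure $A(\mathcal F)$ has as its universe the disjoint union of
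$$\Gamma,\quad I,\quad J,\quad E=\bigcup_iE_i,\quad S=\bigcup_iS_i,\quad F=\bigcup_iF_i.$$
It carries a unary predicate for each of these six sets, the structure of $\Gamma$, the graphs of the natural maps $E\cup S\cup F\to I$ and $F\to J$, and the evaluation relations
$$\{(\sigma,t,\sigma(t))\mid i\in I,\ \sigma\in S_i,\ t\in E_i\},\qquad \{(g,d,g(d))\mid i\in I,\ g\in F_i,\ d\in D_i\}.$$
We call $E_i\cup S_i\cup F_i$ the *fibre* over $i$.

The functions $f_{ij}$ are elements of $A(\mathcal F)$, but they are not named. So different frames may give the same structure.

In any frame, let $E_i^0=X_i$ and
$$E_i^{n+1}=X_i\cup\{f_{ij}(d)\mid j\in J,\ d\in D_i,\ \operatorname{supp}(d)\subseteq E_i^n\}.$$
These sets increase with $n$. Supports are finite, so (c) gives $E_i=\bigcup_nE_i^n$. Consequently $E_i$, and the whole fibre over $i$, have power $|X_i|+|K|$.

**1.2 Lemma.**

(i) *There is a frame over $\Gamma$ with $I$, $J$ and the $X_i$ of any prescribed powers, provided that $I$ is non-empty and the others are infinite.*

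(ii) *Let $\mathcal F$ and $\mathcal F'$ be frames over $\Gamma$ and $\Gamma'$. Suppose $h$ consists of an isomorphism $\Gamma\to\Gamma'$ and bijections $I\to I'$, $J\to J'$ and $X_i\to X'_{h(i)}$. Then $h$ extends to an isomorphism $A(\mathcal F)\to A(\mathcal F')$ which sends each $f_{ij}$ to $f'_{h(i)h(j)}$.*

**Proof.** (i) Represent a finitary permutation by its restriction to its support. Starting from $X_i$, repeat the following step $\omega$ times. For each $j\in J$, and each $d$ which is in $K$ or is a finitary permutation of the points already constructed, add a new point $f_{ij}(d)$ unless it has been added before. Clearly (a)–(c) hold.

(ii) Suppose $h$ has been extended to a bijection $E_i^n\to E'^{\,n}_{h(i)}$. For $\sigma$ with support in $E_i^n$, let $h(\sigma)$ be the finitary permutation with support $h[\operatorname{supp}(\sigma)]$ that agrees there with $h\sigma h^{-1}$. For $d$ with support in $E^n_i$ put
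$$h(f_{ij}(d))=f'_{h(i)h(j)}(h(d)).$$
By (a) and the injectivity of the functions of the two frames, this extends $h$ to a bijection $E_i^{n+1}\to E'^{\,n+1}_{h(i)}$. After $\omega$ steps $h$ is defined on $E\cup S$. For $g\in F$ let $h(g)=hgh^{-1}$. Then $h(\sigma f_{ij})=h(\sigma)f'_{h(i)h(j)}$, and $h$ is the required isomorphism. $\square$

The next lemma shows that finitely many values of one $f_{ij}$ can be turned into free generators without changing the structure.

**1.3 Lemma.** *Let $\mathcal F$ be a frame and let $t_0,\dots,t_{n-1}\in\operatorname{ran}(f_{ij})$ be distinct. There is $\rho\in S_i$ such that replacing $f_{ij}$ by $\rho f_{ij}$, and keeping all the other functions, gives a frame $\mathcal F'$ with*
$$A(\mathcal F')=A(\mathcal F),\qquad t_0,\dots,t_{n-1}\in X'_i,\qquad |X_i'|=|X_i|.$$

**Proof.** Write $t_l=f_{ij}(d_l)$. Let $W$ be the closure of $\{t_l\mid l<n\}$ under $\prec$-predecessors. Every point has finitely many predecessors and $\prec$ is well-founded, so $W$ is finite. Choose distinct $s_0,\dots,s_{n-1}\in X_i\setminus W$, and let $\rho$ be the product of the transpositions $(t_l\ s_l)$.

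The function $\rho f_{ij}$ sends $d_l$ to $s_l$ and agrees with $f_{ij}$ elsewhere. So (a) still holds, and
$$X'_i=(X_i\setminus\{s_l\mid l<n\})\cup\{t_l\mid l<n\}.$$

It remains to check (c). In the new relation $\prec'$, the points $t_l$ have no predecessors, the predecessors of $s_l$ form the set $\operatorname{supp}(d_l)\subseteq W$, and all other points keep their predecessors. Thus $W$ is closed under $\prec'$-predecessors, and it contains no $s_l$. So at most one term of a $\prec'$-descending sequence is among the $s_l$. An infinite $\prec'$-descending sequence would therefore have a $\prec$-descending tail, which is impossible.

Finally $S_i\rho=S_i$, so $F_{ij}$ is unchanged. $\square$

## 2. A least model in every power

In this section we assume that all but countably many elements of $\Gamma$ are named by constants. Fix a frame $\mathcal F$ over $\Gamma$ in which $J$ and all $X_i$ are countable, and $I$ is a singleton or countably infinite.

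Let $A$ be the expansion of $A(\mathcal F)$ by one predicate for each orbit of its automorphism group on finite tuples, and let $T=\operatorname{Th}(A)$. Then $A$ has the same automorphisms as $A(\mathcal F)$, and $A$ is atomic. Also $|A|\le|T|=|L(\Gamma)|+\aleph_0$, where $L(\Gamma)$ is the language of $\Gamma$.

For $N\models T$ and $i\in I^N$, we write $D_i^N$, $E_i^N$, and so on, for the corresponding definable sets.

**2.1 Lemma.** *Let $N\models T$ and $i\in I^N$. The fibre over $i$, and the range of every $g\in F_i^N$, have power $|D_i^N|$.*

**Proof.** The following statements are first-order and hold in $A$. Each member of $F_i$ is an injection $D_i\to E_i$ and is determined by its values. Any point of $E_i$ is sent to any other by a member of $S_i$. For $g,g'\in F_{ij}$ there is $\sigma\in S_i$ with $g'=\sigma g$. Hence
$$|D_i^N|=|\operatorname{ran}(g)|\le|E_i^N|\le|S_i^N|\le|D^N_i|,\qquad |F_i^N|\le|S_i^N|\cdot|J^N|\le|D_i^N|.\quad\square$$

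Fix $i_*\in I$ and $j_*\in J$. Put $f_*=f_{i_*j_*}$, $X_*=X_{i_*}$ and
$$C=\Gamma\cup I\cup\bigcup_{i\ne i_*}X_i\cup\{f_{ij}\mid i\in I,\ j\ne j_*\}.$$

**2.2 Lemma.** *The set $B=\operatorname{dcl}(C\cup X_*)$ is an elementary submodel of $A$, and $J^B=J\setminus\{j_*\}$.*

**Proof.** For $u\subseteq J$ let
$$A_u=\operatorname{dcl}\Big(\Gamma\cup I\cup\bigcup_iX_i\cup\{f_{ij}\mid i\in I,\ j\in u\}\Big).$$
Then $B=A_{J\setminus\{j_*\}}$, and each $A_u$ is the union of the sets $A_v$ with $v\subseteq u$ finite.

An element $j\in J$ is definable from $f_{ij}$. A permutation $\sigma\in S_i$ is definable from $i$ and the points of its support. So induction on $n$ gives $E_i^n\subseteq A_J$. It follows that $S$ and $F$ are contained in $A_J$ too, and so $A_J=A$.

By Lemma 1.2 (ii), a permutation $\pi$ of $J$ extends to an automorphism $h_\pi$ of $A$ which fixes $\Gamma$, $I$ and every $X_i$ pointwise and sends $f_{ij}$ to $f_{i\pi(j)}$. Thus $h_\pi[A_v]=A_{\pi[v]}$. If $\pi$ fixes $u$ pointwise, then $h_\pi$ fixes $A_u$ pointwise.

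Suppose $\bar a\in B$ and $A\models\varphi(b,\bar a)$. Choose finite $u\subseteq v\subseteq J$ with $j_*\notin u$, $\bar a\in A_u$ and $b\in A_v$. Choose $\pi$ fixing $u$ pointwise with $j_*\notin\pi[v]$. Then $h_\pi(b)\in B$ and $A\models\varphi(h_\pi(b),\bar a)$. By the Tarski–Vaught test, $B$ is an elementary submodel.

For every finite $u\subseteq J\setminus\{j_*\}$, some $h_\pi$ fixes $A_u$ pointwise and moves $j_*$. So $j_*\notin B$. $\square$

**2.3 Lemma.** *For every $n$ there is a type $p_n$ over $C$ which is realized by all $n$-tuples of distinct elements of $X_*$, and also by all $n$-tuples of distinct elements of $\operatorname{ran}(f_*)$.*

**Proof.** Let $\bar x$ and $\bar t$ be such tuples from $X_*$ and $\operatorname{ran}(f_*)$, respectively. Apply Lemma 1.3 to $\bar t$ and $f_*$ to get $\mathcal F'$. Choose a bijection $X'_{i_*}\to X_*$ sending $\bar t$ to $\bar x$, and take the identity on $\Gamma$, $I$, $J$ and the other $X_i$.

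By Lemma 1.2 (ii) these maps extend to an isomorphism $A(\mathcal F')\to A(\mathcal F)$. This is an automorphism of $A$. It fixes $f_{ij}$ whenever $j\ne j_*$, because the two frames share these functions. So it fixes $C$ pointwise and sends $\bar t$ to $\bar x$. As $\bar t$ and $\bar x$ were arbitrary, the lemma follows. $\square$

Let $N\models T$ and let $e:C\to N$ be elementary. We call an infinite set $Y\subseteq N$ *free over* $e$ if, for all $n$, every $n$-tuple of distinct elements of $Y$ realizes $e(p_n)$. By compactness, free sets of every infinite power occur in models of $T$.

**2.4 Lemma.** *Suppose $Y$ is free over $e:C\to N$ and $|Y|=\lambda\ge|T|$. Let $M=\operatorname{dcl}(e[C]\cup Y)$.*

(i) *$M$ is an atomic elementary submodel of $N$ of power $\lambda$, and its isomorphism type depends only on $\lambda$.*

(ii) *At most $|T|$ elements of $M$ lie outside the fibre over $e(i_*)$.*

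**Proof.** (i) Let $Y_0\subseteq Y$ be countably infinite. The union of $e$ with any bijection $X_*\to Y_0$ is elementary. So it extends to an elementary map from $B$ onto $\operatorname{dcl}(e[C]\cup Y_0)$. By Lemma 2.2 this image is an atomic elementary submodel of $N$. Now $M$ is the directed union of these images, and $|M|=\lambda$.

If $Y'$ is free over $e'$ and $|Y'|=\lambda$, then the union of $e'e^{-1}$ with any bijection $Y\to Y'$ is elementary. It extends to an isomorphism of the definable closures.

(ii) The proof of Lemma 1.2 (ii) extends any permutation of $X_*$ to an automorphism of $A$ which fixes $C$, and everything outside the fibre over $i_*$, pointwise. Let $\tau$ be a $C$-definable partial function, and suppose $\tau(\bar x)$ lies outside this fibre for a tuple $\bar x$ of distinct elements of $X_*$. Then $\tau(\bar x)=\tau(\bar x')$ for every other such tuple $\bar x'$. These equalities are recorded in the types $p_n$, so they hold for $Y$ as well. Hence the part of $M$ outside the fibre is contained in $\operatorname{dcl}(e[C]\cup Y_0)$ for a single countable $Y_0$. $\square$

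We write $M_\lambda$ for the model given by Lemma 2.4.

**2.5 Lemma.** *Let $N\models T$ and $\lambda\ge|T|$. If some fibre of $N$ has power at least $\lambda$, then $M_\lambda$ embeds elementarily into $N$.*

**Proof.** Let the fibre be the one over $i\in I^N$. By Lemma 1.2 (ii), $I$ is a single orbit in $A$, so the map $i_*\mapsto i$ is elementary. Apart from constants, $C\cup\{f_*\}$ has only countably many elements, and $A$ is atomic. So we can extend this map, one element at a time, to an elementary map $e:C\cup\{f_*\}\to N$.

Let $\varphi(\bar x,\bar c)\in p_n$. By Lemma 2.3, every $n$-tuple of distinct elements of $\operatorname{ran}(f_*)$ satisfies $\varphi(\bar x,\bar c)$. This is a first-order property of $f_*$ and $\bar c$. So it holds in $N$ of $e(f_*)$ and $e(\bar c)$.

Hence the range of $e(f_*)$, computed in $N$, is free over $e\restriction C$. By Lemma 2.1 it has power at least $\lambda$. Apply Lemma 2.4 to a subset of power $\lambda$. $\square$

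**2.6 Theorem.** *For every theory $T_0$ there is a theory $T$ such that $|T|=|T_0|$, $T$ interprets $T_0$ without parameters, and $T$ has a least model in every power $\lambda\ge|T|$.*

**Proof.** Take a model of $T_0$ of power at most $|T_0|$. Let $\Gamma$ be its expansion by constants for all its elements, with $P=\Gamma$. Let $I=\{i_*\}$, and let $T$ be as above. Then $|T|=|T_0|$, and in each model of $T$ the predicate for $\Gamma$ carries a model of $T_0$.

Let $N\models T$ have power $\lambda$. It consists of $K^N$ and one fibre, and $K^N\subseteq D^N_{i_*}$. By Lemma 2.1 the fibre has power $\lambda$. So $M_\lambda$ embeds elementarily into $N$ by Lemma 2.5. $\square$

For example, some countable theory interprets true arithmetic and has a least model in every infinite power. More generally, suppose a property of theories is inherited under interpretation and fails for some countable theory. Then it does not follow from the existence of least models in all powers.

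In the countable case these models are minimal in a stronger sense.

**2.7 Theorem.** *Let $T_0$ be countable and let $T$ be the theory constructed in Theorem 2.6. Every elementary submodel of $M_\lambda$ of power $\lambda$ is isomorphic to $M_\lambda$. So in each infinite power $T$ has exactly one least model up to isomorphism.*

**Proof.** For $\lambda=\aleph_0$ this is the uniqueness of the countable atomic model. Assume $\lambda>\aleph_0$. We omit the index $i_*$ and identify $C$ with its copy in $M_\lambda$.

The model $M_\lambda$ is a directed union of elementary copies of $B$ over $C$. It follows that:

(1) $J^{M_\lambda}=J\setminus\{j_*\}$, and every member of $S^{M_\lambda}$ has finite support,

(2) every member of $F_j^{M_\lambda}$ differs from $f_j$ at only finitely many arguments,

(3) the relation $\prec$ defined in $M_\lambda$ by the $f_j$, $j\ne j_*$, is well-founded.

For (3), notice that each copy of $B$ is algebraically closed and contains these $f_j$, so it is closed under $\prec$-predecessors.

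Let $M$ be an elementary submodel of $M_\lambda$ of power $\lambda$. By (1) and (2) there is a countable elementary submodel $M'$ of $M$ which contains $J^M$ and satisfies

$(*)$ if $g\in F_j^{M'}$, $d\in D^M$ and $g(d)\ne f_j(d)$, then $d\in M'$.

Since $M'$ is countable and atomic, $M'\cong A$. So there are $g_j\in F_j^{M'}$, $j\in J^M$, which form a frame for $M'$.

**Claim.** Evaluated in $M$, the $g_j$ form a frame $\mathcal G$ over $\Gamma$ with $|X|=\lambda$, and $M$ is an expansion of $A(\mathcal G)$.

**Proof.** The support of a member of $S^M$ is finite and hence contained in $M$. Conversely, every finitary permutation of $E^M$ is represented in $S^M$. So we may identify $S^M$ with the set of finitary permutations of $E^M$. By elementarity, the $g_j$ are injections $D^M\to E^M$ with pairwise disjoint ranges, and $F_j^M=\{\sigma g_j\mid\sigma\in S^M\}$.

Consider a descending sequence for the relation defined by the $g_j$. If $g_j(d)\in M'$, then $d\in M'$ and $\operatorname{supp}(d)\subseteq M'$. So a sequence that enters $M'$ stays there, and is finite. If $g_j(d)\notin M'$, then $d\notin M'$, and $g_j(d)=f_j(d)$ by $(*)$. So a sequence that avoids $M'$ is finite by (3).

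Thus $E^M$ is generated from $X=E^M\setminus\bigcup_j\operatorname{ran}(g_j)$ and the countable set $K^M$. By Lemma 2.1, $|E^M|=\lambda$, and so $|X|=\lambda$. $\square$ Claim.

The Claim applies also to $M_\lambda$ itself. By Lemma 1.2 (ii), $M$ and $M_\lambda$ are isomorphic in the language of $A(\mathcal F)$.

By Scott's theorem (see [Ke]), each orbit of the countable structure $A(\mathcal F)$ is defined by an $L_{\omega_1\omega}$-formula of that language. Atomic models of $T$ are $L_{\infty\omega}$-equivalent to $A$, so the same formulas define the orbit predicates in $M$ and $M_\lambda$. Hence the isomorphism preserves these predicates. $\square$

## 3. Failure of transfer

In this section $\Gamma$ and its language are countable, and $\mathcal F$, $A$, $T$ and $M_\lambda$ are as in Section 2. So $T$ is countable.

**3.1 Lemma.** *Let $\lambda$ be uncountable. Then $\lambda\in\operatorname{Sp}(T)$ if and only if every model of $T$ of power $\lambda$ has a fibre of power $\lambda$.*

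**Proof.** If the condition holds, then $M_\lambda$ is least by Lemma 2.5. Conversely, a least model of power $\lambda$ embeds into $M_\lambda$. By Lemma 2.4 (ii), all but countably many of its elements lie in one fibre, which therefore has power $\lambda$. This fibre is mapped into a fibre of any given model of power $\lambda$. $\square$

**3.2 Lemma.** *Let $\Gamma'$ be $L_{\infty\omega}$-equivalent to $\Gamma$, and let $\mathcal F'$ be a frame over $\Gamma'$. Assume that $I$ and $I'$ are both singletons or both infinite. Then $A(\mathcal F')$ expands to a model of $T$.*

**Proof.** Pass to a forcing extension in which $A(\mathcal F')$ is countable. Being a frame is absolute, and so is the construction of $A(\mathcal F')$. In the extension $\Gamma'\cong\Gamma$, and so $A(\mathcal F')\cong A(\mathcal F)$ by Lemma 1.2 (ii).

Since $L_{\infty\omega}$-equivalence is absolute (see [Ba]), the two structures are $L_{\infty\omega}$-equivalent in the ground model. Interpret each orbit predicate in $A(\mathcal F')$ by an $L_{\omega_1\omega}$-formula that defines it in $A(\mathcal F)$. The result is a model of $T$. $\square$

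**3.3 Theorem.** *Each of the following classes is $\operatorname{Sp}(T)$ for some countable theory $T$:*

(i) *the uncountable regular cardinals,*

(ii) *the uncountable strong limit cardinals,*

(iii) *the strongly inaccessible cardinals.*

**Proof.** For (i), let $\Gamma=P$ be a countably infinite set with no further structure, and let $I$ be infinite. For (ii) and (iii), let $\Gamma$ be the countable random bipartite graph, with sides $P$ and $Q$. Let $I$ be a singleton in (ii) and infinite in (iii).

Suppose $\lambda$ is in the given class, and let $N\models T$ have all fibres of power less than $\lambda$. By Lemma 2.1, $|K^N|<\lambda$, and in particular $|I^N|<\lambda$. There is only one fibre in case (ii), and $\lambda$ is regular in the other cases. So the union of the fibres has power less than $\lambda$.

In case (i), $\Gamma^N\subseteq K^N$. In cases (ii) and (iii), distinct vertices of $Q^N$ have distinct neighbourhoods in $P^N$, so $|\Gamma^N|\le2^{|K^N|}<\lambda$. Thus $|N|<\lambda$ in every case. By Lemma 3.1, $\lambda\in\operatorname{Sp}(T)$.

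Now suppose $\lambda$ is uncountable and not in the given class. By Lemma 3.1 it is enough to find a model of power $\lambda$ all of whose fibres are smaller. At least one of the following cases applies.

*Case 1: $I$ is infinite and $\lambda$ is singular.* By Lemma 1.2 (i), choose a frame $\mathcal F'$ over $\Gamma$ in which $|I'|=\operatorname{cf}(\lambda)$, $J'$ is countable, and the cardinals $|X_i'|<\lambda$ have supremum $\lambda$. The fibre over $i$ has power $|X'_i|+\operatorname{cf}(\lambda)<\lambda$, while $A(\mathcal F')$ has power $\lambda$. Apply Lemma 3.2.

*Case 2: $\Gamma$ is the random bipartite graph and $\mu<\lambda\le2^\mu$ for some infinite $\mu$.* By [Ha] there are $2^\mu$ subsets of $\mu$ such that any finite intersection of distinct members, each possibly complemented, is infinite. Take $\lambda$ of them. Change $\mu$ of these on finite sets so that, for all disjoint finite $u,v\subseteq\mu$, some member contains $u$ and misses $v$. The finite intersections remain infinite.

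Let $P'=\mu$, let $Q'$ be the resulting family, and let the edge relation be membership. This graph $\Gamma'$ satisfies the extension axioms on both sides. So it is $L_{\infty\omega}$-equivalent to $\Gamma$ by back and forth. Choose a frame $\mathcal F'$ over $\Gamma'$ with $|I'|=|I|$ and with $J'$ and all $X'_i$ countable. Its fibres have power $\mu$, while $A(\mathcal F')$ has power $\lambda$. Apply Lemma 3.2 again. $\square$

By (i), least models in all regular powers need not give a least model in any singular power. By (iii), there is a countable theory which has an uncountable least model if and only if there is a strongly inaccessible cardinal.

**Remark.** All the theories constructed here have the independence property, witnessed by the formula $\sigma(t)\ne t$. We do not settle (A) within the NIP or the simple theories, and we do not determine all classes of the form $\operatorname{Sp}(T)$.

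## References

[Ba] J. Barwise, Back and forth through infinitary logic, in: Studies in Model Theory (M. Morley, ed.), Mathematical Association of America, 1973, 5–34.

[EM] A. Ehrenfeucht and A. Mostowski, Models of axiomatic theories admitting automorphisms, Fundamenta Mathematicae, vol. 43, 1956, 50–68.

[HS] B. Hart and S. Shelah, Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$, Israel Journal of Mathematics, vol. 70, 1990, 219–235.

[Ha] F. Hausdorff, Über zwei Sätze von G. Fichtenholz und L. Kantorovitch, Studia Mathematica, vol. 6, 1936, 18–19.

[Ke] H. J. Keisler, Model Theory for Infinitary Logic, North-Holland, Amsterdam, 1971.

[Mo] M. Morley, Categoricity in power, Transactions of the American Mathematical Society, vol. 114, 1965, 514–538.

[Sh1] S. Shelah, Refuting Ehrenfeucht conjecture on rigid models, Israel Journal of Mathematics, vol. 25, 1976, 273–286.

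[Sh2] S. Shelah, On what I do not understand (and have something to say), model theory, Mathematica Japonica, vol. 51, 2000, 329–377; arXiv:math/9910158.
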